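\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{subsection}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\Fk}{\mathfrak{k}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\Fq}{\mathfrak{q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\RO}{\mathrm{O}}
\newcommand{\RU}{\mathrm{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sig}{sig}

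\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{definition}{Definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{applem}{Lemma}[section]

\begin{document}

\title[Branching law for nonlinear covers]{The local Gan-Gross-Prasad branching law for nonlinear covers of real unitary and orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Covering groups, multiplicity, local Gan-Gross-Prasad conjecture, standard modules, cohomological induction}
\subjclass[2020]{Primary 22E46; Secondary 22E45, 22E50}

\begin{abstract}
This article solves the corank-one Gan-Gross-Prasad problem for all genuine standard modules of the nonlinear finite covers of $\RU(p,q)$ and the nonlinear double covers of $\SO(p,q)$. The multiplicity is nonzero exactly when the discrete parameters satisfy an alternating sign rule. It is then $1$ for unitary groups and an explicit power of $2$ for orthogonal groups. The proof does not use the theta correspondence, a trace formula, or a multiplicity-one theorem.
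\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The local Gan-Gross-Prasad conjecture \cite{GGP} describes the restriction of representations of a classical group to a classical subgroup. For covering groups, the search for an analogue is among the questions raised by W. T. Gan and F. Gao \cite{GG} in their account of the Langlands program for such groups. We treat real unitary and orthogonal groups, and begin by setting up the problem.

Let $E=\BC$ (\textbf{unitary case}) or $E=\BR$ (\textbf{orthogonal case}). Let $V=V_+\oplus V_-$ be a nondegenerate hermitian space over $E$, split into a positive and a negative part, and put $\sig V=\dim V_+-\dim V_-$. A finite central extension of $\RU(V)$ or $\SO(V)$ is determined by its restriction to the maximal compact subgroup, whose elements we write as $(k_+,k_-)$. We consider the following extensions $G_V$.
\begin{itemize}
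\item In the unitary case, fix a rational number $t=M/N\notin\BZ$ and adjoin an $N$-th root of $\det k_-$. A representation is \textbf{genuine} if $\zeta\in\mu_N$ acts by $\zeta^M$.
\item In the orthogonal case, put $t=\frac12$ and pull back $\mathrm{Pin}(V_-)\to\RO(V_-)$. A representation is \textbf{genuine} if the nontrivial element of the kernel acts by $-1$.
\end{itemize}
Up to twists by powers of the determinant, the first family accounts for all nonlinear finite covers of $\RU(p,q)$. The second cover is nonlinear when $p,q\geqslant2$. The cover defined by $\mathrm{Pin}(V_+)$ is obtained by changing the sign of the form.

Let $W\subset V$ be a nondegenerate hyperplane. For genuine Casselman-Wallach representations $\pi$ of $G_V$ and $\sigma$ of $G_W$, the \textbf{multiplicity}
\[
m(\pi,\sigma)=m(\sigma,\pi)=\dim\Hom_{G_W}(\pi\widehat\otimes\bar\sigma,\BC)
\]
is the dimension of the space of continuous invariant sesquilinear forms. When $\sigma$ is unitarizable, it equals $\dim\Hom_{G_W}(\pi,\sigma)$.

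A \textbf{standard module} $\pi$ is parabolically induced from a discrete series or limit of discrete series of a Levi subgroup, twisted by a character with real part in the closed dominant chamber. It may be reducible. The Levi subgroup covers the product of some groups $\GL_1(E)$, $\GL_2(\BR)$ and the classical group of a subspace $V_0$. Let $k(\pi)$ be the number of factors $\GL_1(\BR)$, so that $k(\pi)=0$ in the unitary case.

The compact Cartan subgroup of $G_{V_0}$ splits $V_0$ into definite lines in the unitary case. In the orthogonal case it splits $V_0$ into definite planes and at most one additional line. To each of these lines or planes, other than the additional line, we attach a \textbf{letter} $(a,\eta)$ of $\pi$. Its \textbf{sign} $\eta=\pm1$ is the sign of the form, and its \textbf{value} $a$ is the corresponding coordinate of the Harish-Chandra parameter. In the orthogonal case we orient the planes so that $a\geqslant0$.

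\begin{definition}
The \textbf{word} of $(\pi,\sigma)$ is the sequence of all letters of $\pi$ and $\sigma$ in order of non-increasing value. A letter of sign $\eta$ has \textbf{charge}
\[
\begin{cases}
\eta\,(\sig V-\sig W)&\text{if it belongs to }\pi,\\
\eta\,(\sig W-\sig V)&\text{if it belongs to }\sigma.
\end{cases}
\]
The word is \textbf{alternating} if the charges are $+1,-1,+1,\dots$. The empty word is alternating.
\end{definition}

We will see that this condition does not depend on how ties are broken.

\begin{theorem}\label{thm: main}
For all genuine standard modules $\pi$ of $G_V$ and $\sigma$ of $G_W$,
\[
m(\pi,\sigma)=\begin{cases}
2^{\lfloor k(\pi)/2\rfloor+\lfloor k(\sigma)/2\rfloor}&\text{if the word of $(\pi,\sigma)$ is alternating},\\
0&\text{otherwise}.
\end{cases}
\]
\end{theorem}

For example, two genuine unitary principal series of the covers of $\SO(2n+1,2n)$ and $\SO(2n,2n)$ have multiplicity $4^n$. Since every irreducible representation is a quotient of a standard module, we also obtain the following bounds.

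\begin{corollary}
Let $\pi,\sigma$ be irreducible and genuine. In the unitary case $m(\pi,\sigma)\leqslant1$. In the orthogonal case $m(\pi,\sigma)\leqslant2^{\lfloor r_V/2\rfloor+\lfloor r_W/2\rfloor}$, where $r_V,r_W$ are the Witt indices.
\end{corollary}

For the linear groups, multiplicity one is due to B. Sun and C.-B. Zhu \cite{SZ}. The conjecture for real unitary groups was proved by H. He for discrete series \cite{He}, and in general through the work of R. Beuzart-Plessis \cite{BP} and H. Xue \cite{Xue1,Xue2}; see also \cite{CLR}. For real orthogonal groups it was proved by Z. Luo and C. Chen \cite{Luo,CL,Chen21}. The alternating condition has the same form as He's interlacing condition. These proofs determine the signs by theta correspondence or by endoscopy, and so do not apply directly to our groups. Other recent methods for linear groups are the translation functors of T. Kobayashi and B. Speh \cite{KS}, and F. Januszewski's bounds for Harish-Chandra modules \cite{Jan}. For the metaplectic cover of $p$-adic $\GL_2$, S. P. Patel \cite{Pat} found branching problems in which multiplicity one fails. We know of no earlier determination of the multiplicities for the covers $G_V$ in general rank.

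The proof has three ingredients. For the first, we attach to $\pi$ a \textbf{full standard module} by inducing from the identity component of the Levi subgroup. It is a direct sum of standard modules, and equals $\pi$ in the unitary case.

\begin{theorem}\label{thm: formula}
For full standard modules, the number
\[
\mu(\pi,\sigma)=2^{-k(\pi)-k(\sigma)}m(\pi,\sigma)
\]
depends only on the letters of $\pi$ and $\sigma$ and on $\sig V$, $\sig W$. In particular, it does not depend on which of the two spaces is the larger one.
\end{theorem}

Its proof follows the induction of C. M\oe glin and J.-L. Waldspurger \cite{MW}, in the Archimedean form developed by Xue \cite{Xue2} and Chen \cite{Chen21,Chen23}. From these works we take the filtrations along closed orbits and along the mirabolic subgroup, and the vanishing of their graded pieces. The lower bound by leading Laurent coefficients is used as in \cite{GSS,Chen23}. Because our multiplicities can exceed one, we need an extension lemma that keeps track of dimensions.

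The second ingredient is a vanishing theorem for invariant forms on Harish-Chandra modules, with no continuity assumed (Theorem \ref{thm: vanishing}). We remove letters from the word one at a time by localizing cohomologically induced modules. This step is related to the orbit analysis in \cite{Osh,Jan}. When the next letter belongs to the smaller group, we exchange the roles of the two groups by a formal Laplace expansion.

The third ingredient is the Hecht-Schmid identity. It places a discrete series inside a standard module with fewer letters. For an alternating word, the vanishing theorem shows that the quotient carries no invariant form. This reduces Theorem \ref{thm: main} to the branching law for compact groups.

Section \ref{sec: prelim} fixes notation and recalls the general facts that we use. Section \ref{sec: formula} proves Theorem \ref{thm: formula}, Section \ref{sec: vanishing} proves the vanishing theorem, and Section \ref{sec: main} proves Theorem \ref{thm: main}. The extension lemma is in Appendix \ref{sec: app}. Bessel models of higher corank, Fourier-Jacobi models, and the covers of $\SO(p,2)$ of higher degree are not treated.

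\section{Preliminaries}\label{sec: prelim}

\subsection{Covers and standard modules}\label{sec: standard}
We regard all spaces as subspaces of one large space, and all groups $G_V$ as subgroups of its cover. They are almost linear Nash groups in the Harish-Chandra class. We write $K_V$ for the maximal compact subgroup and $G_V^\circ$ for the preimage of the identity component. Subgroups of the linear group and their preimages are denoted by the same symbol. Lie algebras are complexified.

Unipotent subgroups lift uniquely to the cover. Two commuting subgroups, one of which is connected, have commuting preimages. In the orthogonal case, let $\eps$ be the character of $G_V/G_V^\circ$ given by $\det k_-$. In the unitary case put $\eps=1$.

Let $X$ be an isotropic subspace, with $V=X\oplus X^*\oplus V'$. We denote its stabilizer by $P_X$. If $E=\BR$ and $\dim X=1$, the relations in the Pin group show that a lift $\gamma$ of $-1\in\GL(X)$ satisfies
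\begin{equation}\label{equ: anticommute}
\gamma g\gamma^{-1}=\eps(g)g,\qquad g\in G_{V'}.
\end{equation}

A \textbf{block} is one of the following genuine representations $\xi=\xi(u,u')$ of $\GL(X)^\circ$.
\begin{enumerate}
\item $E=\BC$, $\dim X=1$, and $\xi(z)=z^u\bar z^{-u'}$ with $u+u'\in t+\BZ$.
\item $E=\BR$, $\dim X=1$, and $\xi(y)=y^u$. Here $u'=-u$.
\item $E=\BR$, $\dim X=2$, and $\xi$ is the holomorphic discrete series of lowest weight $u+u'+1\in\frac32+\BZ_{\geqslant0}$, twisted by $\det^{(u-u')/2}$.
\end{enumerate}
The \textbf{exponent} of $\xi$ is $e(\xi)=\mathrm{Re}(u-u')/2$. Twisting by $|\det|_E^s$ changes $(u,u')$ to $(u+s,u'-s)$. A statement holds for $\xi$ \textbf{in general position} if it holds for all but countably many of these twists.

We write $\xi\rtimes\pi'$ for normalized induction from the subgroup of $P_X$ with Levi factor $\GL(X)^\circ G_{V'}$. The full standard modules are
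\[
\xi_1\times\cdots\times\xi_l\rtimes\pi_0,\qquad e(\xi_1)\geqslant\cdots\geqslant e(\xi_l)\geqslant0,
\]
where the \textbf{core} $\pi_0$ is induced from a nonzero discrete series or limit of discrete series of $G_{V_0}^\circ$. The exponent $e(\pi)$ of such a module is $e(\xi_1)$, or $0$ if $l=0$. Unitary blocks can be permuted. A block in general position can be moved past any other block, because the standard intertwining operators are then invertible \cite[Chapter 10]{Wal}.

Let $F$ be the preimage of the group $\{\pm1\}^k$ coming from the $k=k(\pi)$ factors $\GL_1(\BR)$. The standard modules are obtained by adjoining $F$ to the inducing subgroup and tensoring the inducing representation with an irreducible genuine representation $\Lambda$ of $F$. By \eqref{equ: anticommute}, the generators of $F$ anticommute. Hence $\Lambda$ has dimension
\[
d(\pi)=2^{\lfloor k/2\rfloor}.
\]
It is unique if $k$ is even. If $k$ is odd there are two choices, exchanged by $\eps$. Thus the full module attached to a standard module $\pi$ is
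\begin{equation}\label{equ: full}
\pi^{\oplus d(\pi)}\quad(k\text{ even}),\qquad(\pi\oplus\pi\eps)^{\oplus d(\pi)}\quad(k\text{ odd}).
\end{equation}

Full modules are invariant under $\eps$. In the orthogonal case, their multiplicity does not change when one of them is conjugated by the full orthogonal group. Indeed, on the odd-dimensional space the outer conjugation is given by $-1$, which acts through a twist by a power of $\eps$. Simultaneous conjugation by $\RO(W)$ also preserves $m$. So the choices of orientations and of isometries between subspaces will not matter.

Put $\rho_V=(\dim V-1)/2$ in the unitary case and $\rho_V=(\dim V-2)/2$ in the orthogonal case. A positive letter has value in $\rho_V+\BZ$, and a negative letter has value in $\rho_V+t+\BZ$. It follows that the letters of a core have distinct values. Since $\rho_V-\rho_W=\frac12$, a letter of $\pi$ and a letter of $\sigma$ with the same value have opposite signs, and hence equal charges. A word with a tie is therefore never alternating.

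\subsection{Capelli elements and exponents}
Put $H=G_W$, and let $\CZ(\Fh)$ be the center of $\CU(\Fh)$. The \textbf{entries} of an infinitesimal character are its standard coordinates $x_i$, together with the $-x_i$ in the orthogonal case. Let $C(u)\in\CZ(\Fh)[u]$ be the element that acts by
\[
\prod_i(u-x_i)\quad(\text{unitary case}),\qquad\prod_i(u^2-x_i^2)\quad(\text{orthogonal case}).
\]

Suppose that $\sigma$ has an infinitesimal character, and let $\omega_\sigma$ be the infinitesimal character of its hermitian dual. Every invariant sesquilinear form $B$ with second argument in $\sigma$ satisfies
\[
B(zf,v)=\omega_\sigma(z)B(f,v),\qquad z\in\CZ(\Fh).
\]
Let $\Sigma(\sigma)$ be the set of roots of $\omega_\sigma(C(u))$. It consists of the complex conjugates of the entries of $\sigma$.

\begin{lem}\label{lem: exponents}
Let $X\subset W$ be isotropic. Let $\tau$ be a smooth Fr\'echet representation of moderate growth of the Levi factor of $P_X\subset H$.
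\begin{enumerate}
\item If the Lie algebra of $\GL(X)$ acts on $\tau$ with an infinitesimal character having the coordinate $u$, then $C(u)$ annihilates $\Ind_{P_X}^H\tau$.
\item If $\sigma$ is standard and the positive scalars in $\GL(X)$ act on $\tau$ by $|\det|_E^z$ with $\mathrm{Re}\,z>e(\sigma)$, then $m(\Ind_{P_X}^H\tau,\sigma)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Point (1) holds because $\CZ(\Fh)$ acts through the Harish-Chandra homomorphism.

For Point (2), apply Frobenius reciprocity to a nonzero form and fix a suitable vector of $\tau$. This gives a nonzero continuous functional on $\bar\sigma$ which is invariant under the unipotent radical of $P_X$. It transforms under the positive scalars by $\delta_{P_X}^{1/2}|\det|_E^{-z}$. So this character occurs in the Jacquet module of the Harish-Chandra module of $\bar\sigma$. The weights of that Jacquet module are bounded by the leading exponents of the matrix coefficients \cite{CM}. For a standard module, these are bounded by the real part of the inducing parameter \cite[Chapters 4--5]{Wal}. Hence $\mathrm{Re}\,z\leqslant e(\sigma)$.
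\end{proof}

Point (2) is the counterpart of the vanishing lemma in the appendix of \cite{Chen23}.

\subsection{Cohomological induction and character identities}\label{sec: lists}
A \textbf{list} for $V$ consists of
\begin{itemize}
\item a sequence of letters $(a_1,\eta_1),\dots,(a_r,\eta_r)$, in any order, attached to the definite summands $V_1,\dots,V_r$ of $V_0$;
\item one-dimensional blocks $\chi_1,\dots,\chi_l$ that fill the complement of $V_0$.
\end{itemize}
Let $\Psi$ be the positive system for which decreasing positive sequences are dominant. The discrete series characters of $G_{V_0}$ for $\Psi$ form a coherent family. Let $\Theta_0$ be its value at $(a_1,\dots,a_r)$. The \textbf{character of the list} is the virtual representation
\[
\Theta=\chi_1\times\cdots\times\chi_l\rtimes\Theta_0.
\]
It is invariant under $\eps$. We call the list \textbf{ordered} if its letters are those of a core, in decreasing order. In that case $\Theta_0$ is the character of the core.

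Write $\Fg$ and $K$ for the Lie algebra and the maximal compact subgroup of $G_V$. We will remove the first letter, and write $V=V_1\oplus V'$. In the unitary case we may instead remove the last letter, or both. Let $\Fq$ be the $\theta$-stable parabolic subalgebra that contains the root spaces of $-\Psi$ and whose Levi subgroup $L$ preserves the summands of this decomposition. For a Harish-Chandra module $\pi'$ of $G_{V'}$, put
\[
M(\pi')=\CU(\Fg)\otimes_{\Fq}(\nu\otimes\pi').
\]
The character $\nu$ is chosen so that the infinitesimal character of $M(\pi')$ is that of $\pi'$ with the removed values adjoined. When a single letter is removed in the unitary case, $\nu$ and $\pi'$ are each twisted by a square root of the determinant. Let $\Gamma^j$ be the derived Zuckerman functors from $L\cap K$ to $K$, and put $S=\frac12\dim K/(L\cap K)$.

We use two standard propositions. They hold in the Harish-Chandra class and do not require linearity.

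\begin{pro}\label{pro: cohomological}
Let $\Theta'$ be the character of the shortened list.
\begin{enumerate}
\item $\Theta=\sum_j(-1)^{S-j}\,\Gamma^jM(\Theta')$.
\item Suppose that a removed first value is at least, and a removed last value is at most, the real part of every entry of $\pi'$. Then $\Gamma^jM(\pi')=0$ for $j\neq S$. On such modules, $\Gamma^SM$ is exact and sends irreducible modules to semisimple modules.
\end{enumerate}
\end{pro}

Point (2) consists of the vanishing and irreducibility theorems in the weakly good range \cite[Chapters V and VIII]{KV}, applied to the identity component. Point (1) follows from the compatibility of cohomological induction with standard modules \cite[Theorem 11.225]{KV} and coherent continuation \cite[Chapter VII]{KV}.

\begin{pro}[Hecht-Schmid identities]\label{pro: HS}
\leavevmode
\begin{enumerate}
\item Suppose that a list contains consecutive letters $(a,\eta),(b,-\eta)$. Let $\Theta^{\mathrm{sw}}$ be the character of the list with these letters swapped, and $\Theta'$ that of the list with both deleted. Then
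\[
\xi(a,b)\rtimes\Theta'=\Theta+\Theta^{\mathrm{sw}}.
\]
If the list is ordered and has no blocks, let $\pi_0,\pi_0'$ be the cores with characters $\Theta,\Theta'$. Then $\pi_0$ embeds in $\xi(a,b)\rtimes\pi_0'$.
\item In the orthogonal case, let $\dim V_0$ be odd. Suppose that the core $\pi_0$ has last letter $(a,\eta)$ and that the additional line has sign $-\eta$. Let $\pi_0'$ be the core without this letter, with additional line of sign $\eta$. Then there is an exact sequence
\[
0\to\pi_0\oplus\pi_0\to\xi(a,-a)\rtimes\pi_0'\to Q_0\to0.
\]
The character of $Q_0$ is $\Theta_0(\dots,-a)-\Theta_0(\dots,a)$. If $\dim V_0=3$, then $Q_0$ is the sum of two representations of dimension $2a$.
\end{enumerate}
\end{pro}

See \cite{Sch,Vog}. Proposition \ref{pro: HS} also follows from the results of \cite{KV} just quoted. One applies cohomological induction from the Levi subgroup attached to the noncompact simple root in question. On that subgroup the assertions are the composition series of principal series of a cover of $\SL_2(\BR)$.

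In the situation of Point (2), we call $\Theta^{\mathrm{tr}}=\chi_1\times\cdots\times\chi_l\rtimes Q_0$ the \textbf{truncated} character. For an ordered list, $\Theta$, $\Theta^{\mathrm{sw}}$ and $\Theta^{\mathrm{tr}}$ are all characters of actual representations. By linearity, Proposition \ref{pro: cohomological} applies to $\Theta^{\mathrm{tr}}$ when there are at least two letters.

\section{Proof for Theorem \ref{thm: formula}}\label{sec: formula}

\subsection{The basic inequalities}
Let $V=W\oplus Ee$, let $H=G_W$, and let $\sigma$ be a standard or full standard module of $H$. Let $X\not\subset W$ be isotropic. We choose the complement $V'$ of $X$ in $X^\perp$ inside $W$. Let $\xi=\xi(u,u')$ be a block for $X$. For now, multiplicities are allowed to be infinite.

\begin{pro}\label{pro: basic}
\leavevmode
\begin{enumerate}
\item Let $\dim X=1$. Let $\tau$ be a Casselman-Wallach representation of the Levi factor of $P_X$ on which $\GL(X)^\circ$ acts by $\xi$. Then
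\[
m(\Ind_{P_X}^{G_V}\tau,\sigma)\geqslant m(\sigma,\tau|_{G_{V'}}).
\]
\item Let $\dim X=2$. For each Casselman-Wallach representation $\pi'$ of $G_{V'}$ there is a number $\beta(\pi',\sigma)$, independent of the blocks, such that
\[
m(\xi\rtimes\pi',\sigma)\geqslant\beta(\pi',\sigma).
\]
If $\chi_1,\chi_2$ are unitary one-dimensional blocks and $e(\sigma)=0$, then
\[
m(\chi_1\times\chi_2\rtimes\pi',\sigma)=2\beta(\pi',\sigma)+2\beta(\pi'\eps,\sigma).
\]
\item The two inequalities are equalities in each of the following cases:
\begin{enumerate}
\item $\xi$ is in general position;
\item $e(\xi)\geqslant e(\sigma)$;
\item $e(\sigma)=0$, the numbers $u,u'$ are real, $\Sigma(\sigma)\cap[u+\frac12,u'-\frac12]=\emptyset$, and $u\geqslant0$ if $\dim X=2$.
\end{enumerate}
\end{enumerate}
\end{pro}

\begin{proof}
In every case, write the induced representation as $I=\Ind_{P_X}^{G_V}\tau$. We denote unnormalized Schwartz induction by $\ind$. We use its exactness, Frobenius reciprocity and Borel's lemma as in \cite[\S\S6--8]{CS}.

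\emph{The closed orbits.} The points of $G_V/P_X$ that are contained in $W$ form at most two closed $H$-orbits. Let $I^o$ be the space of sections that are flat along them. By Borel's lemma, $I/I^o$ has a complete descending filtration. Its graded pieces are sums of representations of $H$ parabolically induced from conjugates of
\[
\tau\otimes|\det|_E^{1/2}\otimes\mathrm{Sym}^n(X\otimes_\BR\BC),\qquad n\geqslant0.
\]
Here $|\det|_E$ is the ratio of the modular characters of the two parabolic subgroups. We refine the filtration so that, for a block $\xi(u,u')$, the group $\GL(X)$ acts on each piece with infinitesimal parameter
\begin{equation}\label{equ: closed}
(u+\half+i,\ u'-\half-j),\qquad i,j\geqslant0.
\end{equation}
The exponent of this piece is half the real part of the difference of the two numbers. For $\chi_1\times\chi_2$, every piece has exponent at least $\frac12$.

\emph{The open orbit.} By Witt's theorem, the remaining points form one $H$-orbit. If $\dim X=1$, then $X=E(e+w)$ with $w\in W$, and the stabilizer is $G_{V'}$. Thus $I^o=\ind_{G_{V'}}^H\tau$. We put $A=I^o$, and have $m(A,\sigma)=m(\sigma,\tau|_{G_{V'}})$.

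If $\dim X=2$, then $X$ has a basis $x,e+w$ with $x,w\in W$. The stabilizer of the oriented plane $X$ is
\[
R=(\BR_{>0}\times G_{V'})N_x,
\]
where $N_x$ is the unipotent radical of the stabilizer $P_x\subset H$ of $\BR x$. It acts on $X$ by the matrices $\left(\begin{smallmatrix}\alpha&*\\0&1\end{smallmatrix}\right)$, $\alpha>0$. Moreover $\delta_{P_X}=\delta_{P_x}$ on $R$.

The block $\xi$ has the Kirillov model $y^{u+1/2}\CS([0,\infty))$, in which $\alpha$ acts by dilation. To see this for lowest weight $n/2$, realize $\xi$ on the radial Schwartz functions in the Weil representation on $\BR^n$. The model contains the space $\CS(\BR_{>0})$ of functions flat at $0$, which does not depend on $\xi$. Put
\[
A=\ind_R^H\bigl(\delta_{P_X}^{1/2}\otimes\CS(\BR_{>0})\widehat\otimes\pi'\bigr),\qquad\beta(\pi',\sigma)=m(A,\sigma).
\]
Taylor expansion at $y=0$ gives a complete filtration of $I^o/A$. Each graded piece is parabolically induced from a representation of the Levi factor of $P_x$ on which $\BR_{>0}$ acts by
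\begin{equation}\label{equ: mirabolic}
\alpha^{u+1/2+j},\qquad j\geqslant0.
\end{equation}

Finally, realize $\chi_1\times\chi_2$ on the circle of rays in $X$, and write $\chi_i(y)=y^{u_i}$. The group $R$ has two fixed points and two open orbits on the circle. Expand at the fixed points, take the Fourier transform on the open orbits, and expand at the origin. The two resulting filtrations have graded pieces $\alpha^{u_i+1/2+j}$. What remains is two copies each of $\CS(\BR_{>0})$ and $\CS(\BR_{<0})$, and we let $A$ be the representation induced from this remainder. Conjugation by $-1\in\GL(\BR x)$ exchanges the two half-lines and twists $\pi'$ by $\eps$. Hence $m(A,\sigma)=2\beta(\pi',\sigma)+2\beta(\pi'\eps,\sigma)$.

\emph{The lower bound.} Twist $\tau$ by $|\det|_E^s$. In the compact picture, all the subspaces above are independent of $s$. The representations $A_s$ are isomorphic to $A_0$, by maps holomorphic in $s$. These maps are multiplication by the $s$-th power of the Iwasawa factor and, in the Kirillov model, by $|y|^s$. So every invariant form on $A_0\times\sigma$ lies in a holomorphic family.

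By Lemma \ref{lem: exponents}(1), each graded piece of $I_s/A_s$ is annihilated by some $C(c+s)$. The polynomial $\omega_\sigma(C(c+s))$ is nonzero. We apply Lemma \ref{lem: extension} to each of the filtrations in turn. It gives $m(I,\sigma)\geqslant m(A,\sigma)$, with equality in general position.

\emph{The upper bound.} A continuous form that vanishes at the bottom of one of the filtrations vanishes at a finite stage. So equality holds whenever no graded piece carries an invariant form. In case (b), and for $\chi_1\times\chi_2$, this follows from Lemma \ref{lem: exponents}(2). In case (c), that lemma excludes the pieces \eqref{equ: mirabolic} and the pieces \eqref{equ: closed} of positive exponent. In any other piece \eqref{equ: closed}, the number $u+\frac12+i$ lies in $[u+\frac12,u'-\frac12]$, and Lemma \ref{lem: exponents}(1) excludes the piece.
\end{proof}

\subsection{The induction}

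\begin{proof}[Proof for Theorem \ref{thm: formula}]
Let $\chi$ be a one-dimensional block and $\pi'$ a full standard module. Write $\chi\rtimes\pi'=\Ind_{P_X}^{G_V}\tau$. Then $\tau|_{G_{V'}}$ is $\pi'$ in the unitary case, and $\pi'\oplus\pi'\eps\cong\pi'\oplus\pi'$ in the orthogonal case. Proposition \ref{pro: basic} gives
\begin{equation}\label{equ: exchange}
\mu(\chi\rtimes\pi',\sigma)=\mu(\sigma,\pi')
\end{equation}
if $\chi$ is in general position or $e(\chi)\geqslant e(\sigma)$. In particular, we may add a unitary character in general position to the representation of the smaller group and move it next to the core. This preserves $\mu$ and makes that group the larger one.

Suppose that some block has positive exponent. Among the blocks of both representations, choose one of largest exponent. We may assume that it is the first block of the representation of the larger group. If it is one-dimensional, remove it by \eqref{equ: exchange}. Otherwise, Proposition \ref{pro: basic}(2) and (3)(a)(b) allow us to replace it by a unitary two-dimensional block in general position, which we move next to the core. Repeating this, we reach a pair with the same $\mu$ whose blocks are all unitary.

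For such pairs, \eqref{equ: exchange} holds for every unitary $\chi$, and the blocks can be permuted. By Proposition \ref{pro: basic}(2), replacing a two-dimensional block on the larger group by two unitary characters multiplies $m$ by $4$. It therefore preserves $\mu$. By \eqref{equ: exchange}, a unitary character on the larger group can be replaced by any other. The same operations are possible on the smaller group: add a character, make the change, and remove the character.

Now take two pairs with the same letters and signatures. After adding characters, the corresponding spaces have the same dimensions and are isometric. The preceding operations then transform one pair into the other.
\end{proof}

\section{The vanishing theorem}\label{sec: vanishing}

In this section we work with Harish-Chandra modules. Invariant forms are $(\Fh,K_W)$-invariant sesquilinear forms, where $W$ is the smaller space. Two irreducible modules are \textbf{linked} if they carry a nonzero invariant form. Two characters are linked if they have linked constituents. If $m(\pi,\sigma)\neq0$, then $\pi$ and $\sigma$ are linked, as one sees by restricting to $K$-finite vectors and taking composition series.

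\subsection{Adding a character}

\begin{lem}\label{lem: add}
Let $V'\subset W\subset V$ be successive hyperplanes, such that $V$ is the sum of $V'$ and a hyperbolic plane. Let $\pi'$ and $\sigma$ be linked irreducible modules for $G_{V'}$ and $H=G_W$. Then $\chi\rtimes\pi'$ is linked to $\sigma$ for every one-dimensional block $\chi$.
\end{lem}

\begin{proof}
Write $W=V'\oplus Ee'$ and $V=W\oplus Ee$, where $e,e'$ are unit vectors of opposite signs. Take $X=E(e+e')$, and put
\[
\varphi(g)=\sqrt2\,\|g^{-1}(e+e')\|^{-1},
\]
where the norm is the $K_V$-invariant one. Let $I$ be the Harish-Chandra module of $\chi\rtimes\pi'$. Then $I[s]=\varphi^sI\otimes\BC[s]$ is a $(\Fg,K_V)$-module over $\BC[s]$, with specialization $I$ at $s=0$. Let $\mathcal R$ be the local ring of $\BC[s]$ at $0$, and let $\mathcal N$ be the module of $(\Fh,K_W)$-coinvariants of $(I[s]\otimes_{\BC[s]}\mathcal R)\otimes\bar\sigma$. We must show that $\mathcal N/s\mathcal N\neq0$. By Nakayama's lemma, it is enough to show that $\mathcal N$ is nonzero and finitely generated.

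\emph{The module $\mathcal N$ is nonzero.} Identify $G_{V'}\backslash H$ with the orbit of $e'$, by $w=h^{-1}e'$. On this orbit
\[
\varphi=(1+\|w''\|^2)^{-1/2},
\]
where $w''$ is the component of $w$ whose sign is opposite to that of $e'$. So $\varphi$ attains its maximum exactly on the compact orbit $Z=K_{V'}\backslash K_W$, and is nondegenerate in the normal directions. Let $n$ be the codimension of $Z$.

Let $B$ be a nonzero invariant form on $\pi'\times\sigma$. For $f\in I$ and $v\in\sigma$, consider the expression
\[
\Phi_{f,v}(h)=B(f(h),\sigma(h)v).
\]
Although $B$ need not be continuous, the Leibniz rule defines all derivatives of $\Phi_{f,v}$ at points of $K_W$, since they involve only $K$-finite vectors. By the invariance of $B$, these derivatives define an infinite jet along $Z$ on $G_{V'}\backslash H$. Choose a smooth compactly supported function $\widetilde\Phi$ with this jet. By Laplace's method,
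\[
s^{n/2}\int_{G_{V'}\backslash H}\widetilde\Phi(h)\varphi(h)^s\,dh
\]
has an asymptotic expansion $J(f,v)\in\BC[[s^{-1}]]$ as $s\to+\infty$. The expansion depends only on the jet.

Extend $J$ to an $\mathcal R$-linear map with values in $\BC((s^{-1}))$. It is $K_W$-invariant. Applying $Y\in\Fh$ to $\varphi^sf\otimes\bar v$ replaces the integrand, up to a flat term, by $Y(\widetilde\Phi\varphi^s)$. This function has integral zero. Hence $J$ factors through $\mathcal N$.

The constant term of $J(f,v)$ is a positive multiple of $\int_{K_W}B(f(k),\sigma(k)v)\,dk$. Every $K_W$-finite, left $K_{V'}$-equivariant function $K_W\to\pi'$ is the restriction of an element of $I$. So the constant term is nonzero for some $f$ and $v$.

\emph{The module $\mathcal N$ is finitely generated.} Choose finitely many $K_V$-isotypic components that generate $I$. By Nakayama's lemma, applied to each isotypic component, they generate $I[s]\otimes_{\BC[s]}\mathcal R$ over $\CU(\Fg)\otimes\mathcal R$. Filter this module and $\sigma$ by degree in the enveloping algebras. The centers of both algebras act by elements of $\mathcal R$.

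It follows that $\mathrm{gr}\,\mathcal N$ is a quotient of the $K_W$-invariants in a finitely generated $\mathcal R\otimes\BC[\Fp]$-module, where $\Fg=\Fk\oplus\Fp$. This module is supported on the cone of matrices
\[
\Xi=\begin{pmatrix}Y&x\\x'&0\end{pmatrix}\in\Fp
\]
such that both $\Xi$ and its $W$-corner $Y$ are nilpotent. By the first fundamental theorem of invariant theory, $\BC[\Fp]^{K_W}$ is finite over the algebra generated by the functions $\mathrm{tr}\,Y^{j+1}$ and $x'Y^jx$, $j\geqslant0$. These functions vanish on the cone, because
\[
\det(u-\Xi)=\det(u-Y)\bigl(u-x'(u-Y)^{-1}x\bigr).
\]
Hilbert's finiteness theorem now shows that $\mathrm{gr}\,\mathcal N$ is finitely generated over $\mathcal R$. Hence so is $\mathcal N$.
\end{proof}

\subsection{Removing a letter}
Let $V=W\oplus Ee$, where the unit vector $e$ has sign $\eta$. Then a letter on $V$ has charge $+1$ exactly when its sign is $\eta$. We use the notation of Section \ref{sec: lists}.

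\begin{lem}\label{lem: remove}
Let $\pi'$ and $\sigma$ be irreducible. Suppose that a removed first value $a$ is at least, and a removed last value $c$ is at most, the real part of every element of $\Sigma(\sigma)$.
\begin{enumerate}
\item If a single letter of sign $-\eta$ is removed, no constituent of any $\Gamma^jM(\pi')$ is linked to $\sigma$.
\item Remove the first letter in the orthogonal case, and the first and last letters in the unitary case. Suppose that the removed letters have sign $\eta$. If $\Gamma^SM(\pi')\times\sigma$ carries a nonzero invariant form, then $\sigma$ is linked to $\pi'\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
Call an $\Fh$-module \emph{negligible} if each of its vectors is annihilated by some $z\in\CZ(\Fh)$ with $\omega_\sigma(z)\neq0$. This property passes to subquotients and extensions. A negligible module has no invariant pairing with $\sigma$. A homomorphism with negligible kernel and cokernel induces a bijection on such pairings, since it becomes an isomorphism after localization at $\ker\omega_\sigma$.

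Write $M=M(\pi')$ and $T=L\cap K$. By the formula of Duflo and Vergne \cite{DV},
\begin{equation}\label{equ: DV}
\Gamma^jM=H^j(\Fk,T;\CO(K_\BC)\otimes M).
\end{equation}
Here $K$ acts by left translation. An element $Y\in\Fg$ acts on a function $\Phi:K_\BC\to M$ by
\[
(Y\Phi)(\kappa)=(\Ad(\kappa^{-1})Y)\,\Phi(\kappa),
\]
and this action commutes with the differential of the standard complex.

\emph{The boundary.} Suppose that one letter is removed. Then $\Fq$ is the stabilizer of a line $\ell$ in a standard module $U$. In the orthogonal case $U=V\otimes\BC$ and $\ell$ is isotropic. In the unitary case $U=V^*$ for the first letter and $U=V$ for the last. Let $U_W\subset U$ be the hyperplane that corresponds to $W$. Put
\[
z_n=\prod_{i=0}^nC(a+\half+i)\quad(\text{first letter}),\qquad z_n=\prod_{i=0}^nC(c-\half-i)\quad(\text{last letter}).
\]
By hypothesis $\omega_\sigma(z_n)\neq0$. We claim that
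\begin{equation}\label{equ: boundary}
\kappa\ell\subset U_W\quad\Longrightarrow\quad\Ad(\kappa^{-1})z_n\text{ annihilates }\CU_n(\Fg)(\nu\otimes\pi').
\end{equation}

After conjugation we may assume that $\ell\subset U_W$. Choose a grading element $x\in\Fh$, acting by $1$ on $\ell$, that defines both $\Fq$ and $\Fq\cap\Fh$. For the first letter, the eigenvalues of $x$ on $M$ are $-a-\rho_V-i$ with $i\geqslant0$. The subspace in \eqref{equ: boundary} is the sum of the eigenspaces with $i\leqslant n$.

The nilradical of $\Fq\cap\Fh$ lowers $i$. So it kills the $i$-th eigenspace modulo the $\Fh$-module generated by the earlier ones. By the Harish-Chandra homomorphism, this subquotient is annihilated by the Capelli element for the entry
\[
-a-\rho_V-i+\rho_W=-(a+\half+i)
\]
in the coordinates of $U$. That element is $\pm C(a+\frac12+i)$. This proves \eqref{equ: boundary} for the first letter. For the last letter, replace $-a$ by $c$.

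If the letter has sign $-\eta$, then $\kappa\ell\subset U_W$ for every $\kappa\in K_\BC$. So $\CO(K_\BC)\otimes M$ is negligible, and \eqref{equ: DV} gives Point (1).

\emph{The open part.} For Point (2), conjugate by $K$ so that $W=V'\oplus Ee'$, where $e'$ is a unit vector of sign $\eta$. In the orthogonal case we arrange that $\ell=\BC(e+\sqrt{-1}\,e')$. In the unitary case we arrange that $V_1=\BC(e+e')$ and $V_r=\BC(e-e')$. A direct computation gives $\Fh\cap\Fq=\Fg'$, the Lie algebra of $G_{V'}$. Comparing dimensions gives $\Fh+\Fq=\Fg$. Hence
\begin{equation}\label{equ: PBW}
M\cong\CU(\Fh)\otimes_{\Fg'}\pi'
\end{equation}
as an $(\Fh,K_{V'})$-module.

Let $f(\kappa)$ be the $e$-coordinate of the image under $\kappa$ of a generator of $\ell$. In the unitary case, take the product of the two such functions. In that case $M$ is also induced from each of the two maximal parabolic subalgebras containing $\Fq$, and the proof of \eqref{equ: boundary} applies to each.

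Given $\Phi\in\CO(K_\BC)\otimes M$, we can therefore find $z$ with $\omega_\sigma(z)\neq0$ such that $z\Phi$ vanishes on $\{f=0\}$. The action of $\CZ(\Fh)$ is $\CO(K_\BC)$-linear. By repeating this step we can make $z\Phi$ divisible by any given power of $f$. Put $\Omega=\{f\neq0\}$. It follows that
\[
\CO(K_\BC)\otimes M\longrightarrow\CO(\Omega)\otimes M
\]
has negligible kernel and cokernel. So $H^S(\Fk,T;\CO(\Omega)\otimes M)$ has a nonzero invariant pairing with $\sigma$.

Let $Q\subset K_\BC$ be the stabilizer of the line, or of the two lines. By Witt's theorem,
\[
\Omega/Q=K_{W,\BC}/K_{V',\BC},
\]
a variety of dimension $S$. The standard complex for $\CO(\Omega)\otimes M$ is the algebraic de Rham complex of the flat bundle with fiber $M$ on the affine variety $\Omega/T_\BC$. Since $M$ is a $(\Fk,Q)$-module, this bundle is pulled back from $\Omega/Q$. The fibers $Q/T_\BC$ of the projection are affine spaces. By homotopy invariance of de Rham cohomology, restriction to the section $K_{W,\BC}/K_{V',\BC}$ gives
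\[
H^S(\Fk,T;\CO(\Omega)\otimes M)\cong H^S(\Fk_W,K_{V'};\CO(K_{W,\BC})\otimes M).
\]
This restriction map commutes with $\Fh$ and $K_W$.

The right side is cohomology in the top degree, and $K_{V'}$ acts on $\bigwedge^S(\Fk_W/\Fk_{V'})$ by $\eps$. So the right side is the Bernstein functor from $K_{V'}$ to $K_W$ applied to $M\eps$ \cite[Chapter III]{KV}. By the adjunction property of that functor \cite[Chapter II]{KV}, there is a nonzero $(\Fh,K_{V'})$-invariant form on $M\eps\times\sigma$. By \eqref{equ: PBW}, its restriction to $\pi'\eps\times\sigma$ is nonzero.
\end{proof}

\subsection{Statement and proof}
Consider two ordered lists, one for $V$ and one for $W$. We say that their blocks are \textbf{small} if they are unitary characters whose entries are not real and have real part at most the value of every letter. Small blocks in general position exist in both cases.

\begin{thm}\label{thm: vanishing}
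Let $\Theta_1,\Theta_2$ be the characters of two ordered lists with small blocks. Either may belong to the larger space.
\begin{enumerate}
\item If the word is not alternating, then $\Theta_1$ and $\Theta_2$ are not linked.
\item Suppose that the word is alternating and that two adjacent letters of the word belong to $\Theta_1$. Then $\Theta_1^{\mathrm{sw}}$, formed with these letters, is not linked to $\Theta_2$.
\item Suppose that the word is alternating, that its last letter belongs to $\Theta_1$, and that Proposition \ref{pro: HS}(2) applies to this letter. Then $\Theta_1^{\mathrm{tr}}$ is not linked to $\Theta_2$.
\end{enumerate}
\end{thm}

\begin{proof}
In case (2), swap the two letters in the word as well. In cases (1) and (2), let $j$ be the first position at which the charge differs from $(-1)^{j-1}$. In case (3), let $j$ be the last position. Suppose that the two characters are linked. We derive a contradiction by induction on $j$.

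Adding a block does not change signatures or charges. By Lemma \ref{lem: add}, we can add small blocks and so place the first letter on the larger or on the smaller space, as we wish.

Let $j=1$ in case (1) or (2). Place the first letter on the larger space. Its charge is $-1$, and its value is at least the real part of every entry on the other space. This contradicts Proposition \ref{pro: cohomological}(1) and Lemma \ref{lem: remove}(1).

Let $j=1$ in case (3). The word has a single letter, of value $a$. Place it on the larger space, of dimension $2n+1$. Then $\Theta_1^{\mathrm{tr}}$ is induced from finite-dimensional representations of a Levi subgroup of type $\GL_1^{n-1}\times\SO_3$. The factor $\mathfrak{so}_3$ acts with highest weight $a-\frac12$. (If $a=0$, the character is zero.) Put
\[
z=C(-a+\half)\,C(-a+\tfrac32)\cdots C(a-\half).
\]
By the classical branching law, $z$ annihilates every finite-dimensional irreducible $\mathfrak{so}_{2n+1}$-module whose highest weight ends in $a-\frac12$. When the highest weight is far from the other walls, this module agrees with the generalized Verma module up to any prescribed depth. By Zariski density, $z$ annihilates the whole family of generalized Verma modules. The induced representations are dual to these modules, and $z$ is fixed by the antipode. So $z$ annihilates $\Theta_1^{\mathrm{tr}}$. On the other hand, $\Theta_2$ has no real entries, so $\omega_\sigma(z)\neq0$ for each of its constituents $\sigma$. This is a contradiction.

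Now let $j>1$. The first letter has charge $+1$, and its value is at least the real part of every entry on either space.

In the orthogonal case, place this letter on the larger space. By Proposition \ref{pro: cohomological}, a linked constituent is a direct summand of $\Gamma^SM(\pi')$, where $\pi'$ is a constituent of the character of the shortened list. That character is $\eps$-invariant. So by Lemma \ref{lem: remove}(2), the pair remains linked when the letter is removed.

In the unitary case, place the first letter on the smaller space. Let $\eta$ be its sign, and let $\Theta$ be the character that contains it. Choose $c>c'$, both less than the real parts of all entries, such that $(c,-\eta)$ and $(c',\eta)$ are possible letters on this space. By Lemma \ref{lem: add}, we may replace $\Theta$ by $\xi(c,c')\rtimes\Theta$, which lives on the larger space. By Proposition \ref{pro: HS}(1), this is the sum of the characters of the two lists obtained by appending
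\[
(c,-\eta),(c',\eta)\qquad\text{or}\qquad(c',\eta),(c,-\eta).
\]
The second character has no linked constituent, by Lemma \ref{lem: remove}(1) applied to its last letter. So the first one does. Proposition \ref{pro: cohomological} and Lemma \ref{lem: remove}(2) allow us to remove its first and last letters. The net effect is to delete the first letter and to append $(c,-\eta)$ at the end of the word. The appended letter is harmless, since the induction uses only the first $j$ positions and upper bounds for the other entries.

In both cases, the removal changes $\sig V-\sig W$ to its negative, and so reverses all charges. The new pair has $j-1$ in place of $j$. This completes the induction.
\end{proof}

\section{Proof for Theorem \ref{thm: main}}\label{sec: main}

By Theorem \ref{thm: formula}, we may write $\mu(w)$ for the normalized multiplicity attached to a word $w$, the two signatures being fixed.

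\subsection{Reduction to compact groups}

\begin{pro}\label{pro: full}
We have $\mu(w)=1$ if $w$ is alternating, and $\mu(w)=0$ otherwise.
\end{pro}

\begin{proof}
We compute $\mu(w)$ with a pair $(\pi,\sigma)$ whose blocks are small and in general position. If $w$ is not alternating, Theorem \ref{thm: vanishing}(1) gives $\mu(w)=0$. For alternating $w$, we use induction on the number of letters.

(1) Suppose that two adjacent letters belong to the same representation, say $\pi$. They have the form $(a,\eta),(b,-\eta)$ with $a>b$. We may assume that $\pi$ belongs to the larger group. Delete the two letters to obtain $\pi'$ and an alternating word $w'$. Induce the embedding of Proposition \ref{pro: HS}(1) and move the blocks in general position. This gives an exact sequence
\[
0\to\pi\to\xi(a,b)\rtimes\pi'\to Q\to0,
\]
where $Q$ has the swapped character. Since $\pi$ and $\pi'$ are unitarizable, hermitian duality gives a surjection $\xi(b,a)\rtimes\pi'\to\pi$. By Theorem \ref{thm: vanishing}(2), $m(Q,\sigma)=0$. Therefore
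\[
m(\xi(a,b)\rtimes\pi',\sigma)\leqslant m(\pi,\sigma)\leqslant m(\xi(b,a)\rtimes\pi',\sigma).
\]
The set $\Sigma(\sigma)$ does not meet the open interval $(b,a)$, and $b\geqslant0$ in the orthogonal case. So Proposition \ref{pro: basic}(3)(b) applies on the left and (3)(c) applies on the right. The two outer terms are thus equal. The left one is the multiplicity of a pair of full standard modules with word $w'$. Hence $\mu(w)=\mu(w')=1$.

(2) Suppose that we are in the orthogonal case, that the last letter $(a,\eta)$ belongs to the odd-dimensional space, and that the additional line has sign $-\eta$. Let $\pi$ contain this letter and belong to the larger group. Delete the letter to obtain $\pi'$ and $w'$. Using Proposition \ref{pro: HS}(2) and Theorem \ref{thm: vanishing}(3) in the same way, we get
\[
m(\xi(a,-a)\rtimes\pi',\sigma)\leqslant2m(\pi,\sigma)\leqslant m(\xi(-a,a)\rtimes\pi',\sigma).
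\]
The outer terms are again equal, because $\Sigma(\sigma)$ does not meet $(-a,a)$. The full standard module on the left has one more factor $\GL_1(\BR)$ than $\pi$. Hence $\mu(w)=\mu(w')=1$.

(3) In the remaining cases, the letters belong alternately to the two representations. Since the charges alternate, all letters have the same sign $\eta$. We claim that the cores live on definite spaces, one of which is a hyperplane in the other. This is clear in the unitary case, and for the empty word.

In the orthogonal case, let the odd-dimensional core have $r$ letters and an additional line of sign $\eta'$. Let the other core have $r'$ letters. Since the first charge is $+1$,
\[
2(r-r')\eta+\eta'=\begin{cases}\eta&\text{if the first letter is on the odd-dimensional space},\\-\eta&\text{otherwise}.\end{cases}
\]
If the last letter is on the odd-dimensional space, this gives $\eta'=-\eta$, which is case (2). Otherwise it gives $\eta'=\eta$ and $r'\in\{r,r+1\}$. This proves the claim.

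By Theorem \ref{thm: formula}, $\mu(w)$ is the multiplicity of the two cores. These are irreducible representations of compact groups with interlacing infinitesimal characters. The classical branching laws for unitary and spin groups give $\mu(w)=1$.
\end{proof}

\subsection{From full modules to standard modules}

\begin{proof}[Proof for Theorem \ref{thm: main}]
Proposition \ref{pro: full} settles the unitary case, and all words that are not alternating. So consider an alternating word in the orthogonal case.

We have $m(\pi\eps,\sigma\eps)=m(\pi,\sigma)$. If $k(\pi)$ or $k(\sigma)$ is even, the corresponding module is $\eps$-invariant. Then all pairs of summands in \eqref{equ: full} have the same multiplicity, and Proposition \ref{pro: full} gives $m(\pi,\sigma)=d(\pi)d(\sigma)$.

If both numbers are odd, Proposition \ref{pro: full} gives
\[
m(\pi,\sigma)+m(\pi,\sigma\eps)=2d(\pi)d(\sigma).
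\]
It is therefore enough to prove that $m(\pi,\sigma)\geqslant d(\pi)d(\sigma)$ for every such pair.

Suppose that the first block of $\pi$ is two-dimensional. Replace it by a unitary two-dimensional block in general position, and move the new block next to the core. By Proposition \ref{pro: basic}(2) and (3)(a), this does not increase the multiplicity. After finitely many such steps, the first block is one-dimensional. Then $\pi=\Ind_{P_X}^{G_V}\tau$ with $\dim X=1$.

Since $k(\pi)$ is odd, $\Lambda$ remains irreducible on the preimage of $\{\pm1\}^{k(\pi)-1}$. Thus $\pi'=\tau|_{G_{V'}}$ is a standard module with $k(\pi')$ even and $d(\pi')=d(\pi)$. By Proposition \ref{pro: basic}(1) and the case already proved,
\[
m(\pi,\sigma)\geqslant m(\sigma,\pi')=d(\pi)d(\sigma).\qedhere
\]
\end{proof}

\appendix
\section{An Extension Lemma}\label{sec: app}

Let $\sigma$ be a Casselman-Wallach representation of $H=G_W$ with an infinitesimal character. Let $I$ be a nuclear Fr\'echet space with a family $I_s$, $s\in\BC$, of smooth $H$-actions. We assume that each element of $H$ and of $\Fh$ acts holomorphically in $s$. Let
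\[
I=I^0\supset I^1\supset\cdots\supset A
\]
be closed subspaces, stable for every $s$, with the following properties.
\begin{itemize}
\item The filtration is complete, that is, $I/A=\varprojlim I/I^j$ topologically. In particular, a continuous seminorm on $I$ that vanishes on $A$ vanishes on some $I^j$.
\item For each $j$ there is $z_j(s)\in\CZ(\Fh)[s]$ that maps $I_s$ into $I^j$ and satisfies $\omega_\sigma(z_j(s))\not\equiv0$.
\end{itemize}

\begin{applem}\label{lem: extension}
\leavevmode
\begin{enumerate}
\item For all but countably many $s$, an invariant form on $I_s\times\sigma$ is determined by its restriction to $A_s\times\sigma$.
\item Every germ of a meromorphic family of invariant forms on $A_s\times\sigma$ extends to such a germ on $I_s\times\sigma$.
\item Suppose that there are $d$ such germs on $I_s\times\sigma$ at $s_0$, linearly independent over the field of meromorphic germs. Then $m(I_{s_0},\sigma)\geqslant d$.
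\end{enumerate}
\end{applem}

\begin{proof}
A form that vanishes on $A$ vanishes on some $I^j$, and is then annihilated by $\omega_\sigma(z_j(s))$. This proves Point (1).

For Point (2), we may assume that the family $B_s$ is holomorphic on a disc. By the Banach-Steinhaus theorem, it is equicontinuous on a smaller disc. By nuclearity, it is bounded there by a continuous Hilbert seminorm on $I\widehat\otimes\bar\sigma$. Orthogonal projection extends it to an equicontinuous holomorphic family $\widetilde B_s$ of forms on $I\times\sigma$, which need not be invariant.

Apply to $\widetilde B_s$ a basis of $\Fh$, and the operators $h-1$ for representatives $h$ of the components of $H$. The resulting forms are equicontinuous and vanish on $A\times\sigma$. So they all vanish on $I^j\times\sigma$, for some $j$ independent of $s$. This means that $\widetilde B_s$ is invariant on $I^j\times\sigma$. Since $z_j(s)$ commutes with $H$, the formula
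\[
(f,v)\longmapsto\omega_\sigma(z_j(s))^{-1}\,\widetilde B_s(z_j(s)f,v)
\]
defines the required extension.

For Point (3), consider the holomorphic germs in the span of the given ones. They form a module over the discrete valuation ring of holomorphic germs at $s_0$. Evaluation at $d$ suitable pairs of vectors embeds this module in a free module of rank $d$, so it is free of rank $d$. A member that vanishes at $s_0$ is divisible by $s-s_0$ in the module. Hence the values of a basis at $s_0$ are $d$ linearly independent invariant forms.
\end{proof}

\end{document}
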